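\documentclass[11pt]{amsart}
\usepackage{amssymb,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}

\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\dv}{div}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\Xt}{\tilde{X}}
\newcommand{\Yt}{\tilde{Y}}
\newcommand{\bt}{\tilde{\beta}}

\title{Terminal Brauer classes on arithmetic surfaces via Kummer covers}
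\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Chan and Ingalls' classification of terminal Brauer classes of prime index $p>5$ on arithmetic surfaces. In the absence of secondary ramification, such a class is locally a cyclic algebra whose Kummer cover is regular, and the classification can be read off from this cover. The argument also settles the cases $p=3$ and $p=5$.
\end{abstract}

\maketitle

\section{Introduction}

The minimal model program for orders on surfaces \cite{CI05} can be phrased in terms of a surface $X$ and a class $\beta\in\Br K(X)$. The ramification of $\beta$ puts a boundary divisor on every model of $X$, which leads to a notion of terminal pair $(X,\beta)$. These pairs take over the role of smooth surfaces. In \cite{CI21}, Chan and Ingalls carried the program over to surfaces with finite residue fields. Their main theorem \cite[Theorem~7.1]{CI21} gives the local classification of terminal pairs of prime index $p>5$, and their contraction and factorisation theorems rest on it.

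In this paper, we give a simpler proof of that theorem. The proof works for all odd primes, and so answers the question following \cite[Theorem~7.1]{CI21} for $p=3$ and $p=5$. The full statement is Theorem~\ref{thm:main}, of which the following is the principal case.

\begin{theorem}
Let $X$ be the spectrum of a two-dimensional excellent normal Hensel local domain with finite residue field $\kappa$. Let $\beta\in\Br K(X)$ have odd prime order $p\neq\operatorname{char}\kappa$. Then $(X,\beta)$ is terminal if and only if either
\begin{enumerate}
\item $X$ is regular, and the ramification locus of $\beta$ is a regular curve or a node with secondary ramification, or
\item $X$ is a Hirzebruch-Jung singularity of determinant $p$, and $\beta$ ramifies along no curve of $X$.
\end{enumerate}
\end{theorem}

The only earlier proof we know of is the original one. It computes an obstruction in $H^3_{et}(Y,\mathbb{G}_m)$ for a resolution $Y$, and develops a fan calculus to follow ramification and discrepancy through blowups. It then invokes the classification of log terminal surface pairs and examines the dual graphs of types A, B, C and D in turn. We need none of these steps.

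The idea here is as follows. Classes with secondary ramification are dealt with by the adjunction formula. Any other terminal class turns out to be a cyclic algebra $(\chi,f)$, where $\chi$ is an unramified character of order $p$. We can choose $f$ so that the cover $T\to X$ given by $\sqrt[p]{f}$ has the same ramification curves as $\beta$. This cover also ramifies along every exceptional curve along which $\beta$ does. Since tame ramification multiplies log discrepancies by the ramification index, $T$ is terminal in the ordinary sense, and hence regular. Thus $X$ is the quotient of a regular surface by $\mu_p$, which explains both the Hirzebruch-Jung singularities and their determinant.

Several ingredients have precedents. The use of $T$ is modelled on the index one cover of Reid and Wahl, see \cite[Section~5.2]{KM}. In \cite[Section~2]{C+}, Galois covers and Brauer classes are treated as parallel sources of boundary divisors, and the theory for a cover is identified with the equivariant minimal model program upstairs. Adjoining a $p$-th root to kill the ramification of a Brauer class is central to Saltman's work \cite{Sal} and its Hensel local version \cite{Hu}. The closest result is in the sequel \cite[Section~4]{CI22}, where Chan and Ingalls start from a Hirzebruch-Jung singularity and construct a regular cyclic cover, in order to describe the orders allowed by their classification. We go the other way, obtaining the regular cover directly from the terminal condition and deducing the classification. The numerical arguments in Section~\ref{sec:resolution} are of a standard kind (compare \cite[Section~4.1]{KM} and \cite[Sections~2.2 and 3.3]{Kol}), and we give them in full.

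\begin{notation}
Throughout, $(R,\fm)$ is a two-dimensional excellent normal Hensel local domain with fraction field $K$ and finite residue field $\kappa$, and $p\neq\operatorname{char}\kappa$ is an odd prime. We put $X=\Spec R$, with closed point $x$ and minimal resolution $\pi\colon Y\to X$. Curves are reduced and irreducible. Intersection numbers are computed over the residue field of the local ring at hand.

A tilde denotes base change to the strict henselisation of $R$, whose Galois group is $G\simeq\hat{\bZ}$. Thus $\Yt$ is the minimal resolution of $\Xt$. A prime denotes base change to the unramified extension $R'/R$ of degree $p$. The {\em branches} of a reduced divisor $B$ on $X$ are the components of $\tilde{B}$. We call $B$ a {\em node} if $R$ is regular and $B$ has exactly two branches, which are regular and transverse.
\end{notation}

\section{Ramification of Brauer classes}\label{sec:ram}

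In this section, we collect the facts we need about the Brauer group. Let $\beta\in\Br K$ satisfy $p\beta=0$. For a curve $C$ on a normal model of $X$, the ramification of $\beta$ along $C$ is a character $a_C(\beta)\in H^1(K(C),\bZ/p)$, whose order we denote by $e_C$. It defines a cyclic cover of the normalisation of $C$, and its formation commutes with \'etale base change.

We say that $\beta$ has {\em secondary ramification} if this cover is ramified for some curve $C\subset X$. The normalisation of such a curve is the spectrum of a Hensel discrete valuation ring. Hence $\beta$ has secondary ramification exactly when $\bt$ ramifies along some curve of $\Xt$.

Fix a character $\chi\colon G\to\bZ/p$ of order $p$. It defines the extension $K'/K$, whose norm we denote by $\Nm$. We use the following three standard results.

\begin{itemize}
\item[(B1)] If $\beta$ is unramified along every curve of $Y$, then $\beta=0$. Indeed $\beta\in\Br Y$ by purity, and $\Br Y=0$. See \cite[Corollaries~1.10 and 1.11]{COP}, or \cite[Theorem~2.1 and Corollary~2.5]{Hu}.
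\item[(B2)] Secondary ramification cancels: at a closed point $y\in\Yt$, the residues of the characters $a_C(\bt)$ sum to zero, the sum being over all points above $y$ on the normalisations of the curves $C\subset\Yt$ \cite[Proposition~1.7]{Kat}. In particular, the covers cannot ramify at exactly one of these points.
\item[(B3)] The classes split by $K'$ are those of the cyclic algebras $(\chi,f)$ for $f\in K^{\times}$. The map $f\mapsto(\chi,f)$ is a homomorphism with kernel $\Nm K'^{\times}$ \cite[Chapter~XIV, \S1]{Ser}. If $\chi_C$ denotes the character of $K(C)$ induced by $\chi$, then
\begin{equation}\label{eq:residue}
a_C(\chi,f)=\ord_C(f)\,\chi_C .
\end{equation}
\end{itemize}
Note also that $\Nm R'^{\times}=R^{\times}$, by Hensel's lemma and the finiteness of $\kappa$.

Let $d_C$ be the number of components of $\tilde{C}$. The image in $G$ of the absolute Galois group of $K(C)$ is the subgroup $d_CG$. So if $p\mid d_C$, then $\chi_C=0$ and $C$ splits into $p$ curves over $R'$. If $p\nmid d_C$, then $\chi_C\neq0$, and the elements of $H^1(K(C),\bZ/p)$ which vanish on $\tilde{C}$ are the multiples of $\chi_C$.

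\section{Discrepancy}\label{sec:disc}

In this section, we recall the terminal condition and how discrepancies change under blowups and covers. Let $\Delta$ be a $\bQ$-divisor on $X$ and $h\colon V\to X$ a proper birational morphism with $V$ normal. We define $\Delta_V$ by $K_V+\Delta_V=h^*(K_X+\Delta)$, using Mumford's numerical pullback. For an exceptional curve $E\subset V$, we put
$$\delta_E(X,\Delta)=1-(\text{coefficient of $E$ in $\Delta_V$}).$$
These numbers are unchanged on passing to $\Xt$. We write $\ord_E D$ for the coefficient of $E$ in the pullback of a divisor $D$. It is positive if $D$ is a non-zero effective $\bQ$-divisor on $X$.

\begin{definition}[{\cite[Sections~3 and 7]{CI21}}]
A {\em localised Brauer class of prime index $p$} on $R$ is a pair $(\beta,g_C)$, where $\beta\in\Br K$ is killed by $p$, and the $g_C$ are positive integers indexed by the curves $C\subset X$, almost all equal to $1$, such that $e_Cg_C$ divides $p$. Let $\Gamma_\beta$ be the sum of the curves of $X$ with $e_C=p$, and $\Gamma_g$ the sum of those with $g_C=p$. Put
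$$\Gamma=\Gamma_\beta+\Gamma_g,\qquad \Delta=\left(1-\tfrac1p\right)\Gamma .$$
The class is {\em terminal} if
\begin{equation}\label{eq:terminal}
e_E\,\delta_E(X,\Delta)>1\quad\text{for every exceptional curve $E$ over $X$.}
\end{equation}
\end{definition}

Condition (\ref{eq:terminal}) says that the b-discrepancies $\delta_E-1/e_E$ of \cite{CI21} are positive. Note that $\Gamma$ is reduced, and that we only constrain the order of $\beta$.

Every exceptional curve over $X$ either lies on $Y$, or is reached from $Y$ by blowing up its centre finitely many times. If $E$ arises from blowing up a closed point $y$ on a regular model $V$, then
\begin{equation}\label{eq:blowup}
\delta_E(X,\Delta)=2-\mult_y\Delta_V .
\end{equation}

\begin{lemma}\label{lem:nc}
Let $B$ be a divisor on $X$ such that $B_Y$ is reduced with normal crossings. Then every $\delta_E(X,B)$ is a non-negative integer. If it is zero, then $E$ is a component of $B_Y$, or is reached by repeatedly blowing up crossing points of the total transform of $B_Y$.
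\end{lemma}
\begin{proof}
Blow up the successive centres of $E$. By induction and (\ref{eq:blowup}), each $B_V$ has normal crossing support and integer coefficients at most $1$. A new curve has coefficient $1$ only if the point blown up is a crossing of two branches with coefficient $1$. The previous exceptional curve, if there is one, must then be one of these branches.
\end{proof}

Now suppose that $f\in K^{\times}$ is not a $p$-th power, and let $\rho\colon T\to X$ be the normalisation of $X$ in $K(\sqrt[p]{f})$. Every exceptional curve $F$ over $T$ lies above an exceptional curve $E$ over $X$, and every $E$ occurs. As $p$ is invertible in $R$, the cover is tame. Its ramification index along $E$ is $\epsilon_E=p$ if $p\nmid\ord_E f$, and $\epsilon_E=1$ otherwise. If $K_X+\Delta$ is $\bQ$-Cartier and $K_T+\Delta_T=\rho^*(K_X+\Delta)$, then the Riemann-Hurwitz formula at the generic point of $F$ gives
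\begin{equation}\label{eq:hurwitz}
\delta_F(T,\Delta_T)=\epsilon_E\,\delta_E(X,\Delta).
\end{equation}
See \cite[2.41--2.43]{Kol}, or the proof of \cite[Proposition~5.20]{KM}.

\section{The minimal resolution}\label{sec:resolution}

In this section, we bound discrepancies using the adjunction formula. Recall that the exceptional locus of $\Yt$ is connected, that its intersection form is negative definite, and that $K_{\Yt}.E\geq0$ for each of its components $E$. Our tool is the following form of the negativity lemma.

\begin{lemma}\label{lem:compare}
Let $\Delta$ and $Z$ be effective $\bQ$-divisors on $X$ and $\Yt$ respectively, with $\tilde\pi_*Z\leq\tilde\Delta$. If $(K_{\Yt}+Z).E\geq0$ for every exceptional component $E$ of $Z$, then $Z\leq\Delta_{\Yt}$.
\end{lemma}
\begin{proof}
The inequality $(K_{\Yt}+Z).E\geq0$ is automatic for the other exceptional curves. Write $Z-\Delta_{\Yt}=P-Q$, with $P,Q$ effective and without common components. Then $P$ is exceptional and $P^2\geq(P-Q).P=(K_{\Yt}+Z).P\geq0$. Hence $P=0$.
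\end{proof}

Recall that $R$ is {\em rational} if $H^1(Y,\cO_Y)=0$. The exceptional curves of $\Yt$ then form a tree of projective lines with normal crossings. Moreover, a divisor on $Y$ of degree zero on every exceptional curve is principal \cite[Theorem~12.1]{Lip}, so all divisors on $X$ are $\bQ$-Cartier.

\begin{corollary}\label{cor:basic}
Let $\Delta$ be an effective $\bQ$-divisor on $X$, and write $\delta_E=\delta_E(X,\Delta)$.
\begin{enumerate}
\item We have $\delta_E\leq1$ for every exceptional curve $E\subset Y$.
\item If $\delta_E>1$ for all exceptional $E$ over $X$, then $R$ is regular and $\mult_x\Delta<1$.
\item If $\delta_E>0$ for all exceptional $E$ over $X$, then $R$ is rational, and no exceptional curve of $\Yt$ meets more than three others.
\end{enumerate}
\end{corollary}
\begin{proof}
Part (1) is the case $Z=0$ of the lemma, and (2) follows from (1) and (\ref{eq:blowup}).

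In (3), the exceptional coefficients of $\Delta_{\Yt}$ are less than $1$. By the lemma, every integral exceptional divisor $Z>0$ therefore has a component $E$ with $(K_{\Yt}+Z).E<0$. Duality gives $H^1(\cO_E(E-Z))=0$, so $H^1(\cO_Z)=H^1(\cO_{Z-E})$. These groups thus vanish by induction, and $R$ is rational by the theorem on formal functions.

Suppose that an exceptional curve $E$ meets four others $F_1,\dots,F_4$, and let $Z=E+\frac12\sum F_j$. Adjunction gives $(K_{\Yt}+Z).E=0$ and $(K_{\Yt}+Z).F_j=\frac12K_{\Yt}.F_j\geq0$. The lemma then gives $\delta_E\leq0$, a contradiction.
\end{proof}

\begin{definition}
We call $R$ a {\em Hirzebruch-Jung singularity} if the exceptional curves of $Y$ can be labelled $E_1,\dots,E_r$, where $r\geq1$, so that $E_i\simeq\bP^1_\kappa$, $E_i.E_{i+1}=1$, and no other pairs meet. Its {\em determinant} is $\det(-E_i.E_j)$. An {\em HJ-string} $E_0,\dots,E_{r+1}$ is obtained by adding distinct non-exceptional curves $E_0,E_{r+1}\subset Y$, each meeting a single exceptional curve, with $E_0.E_1=E_r.E_{r+1}=1$.
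\end{definition}

Since $R$ is Hensel, a non-exceptional curve on $Y$ has only one closed point. So we may take for $E_{r+1}$ any curve transverse to $E_r$ at a rational point not on $E_{r-1}$, and similarly for $E_0$.

Put $m_i=-E_i^2\geq2$, and define
\begin{equation}\label{eq:W}
W=\sum_{i=1}^{r+1}w_iE_i,\qquad\text{where}\quad w_0=0,\quad w_1=1,\quad w_{i+1}=m_iw_i-w_{i-1}.
\end{equation}
The $w_i$ are strictly increasing, and expansion along the last row shows that $w_{r+1}$ is the determinant. The recursion says precisely that $W.E_i=0$ for $1\leq i\leq r$. Hence any divisor $\sum_{i=1}^{r+1}z_iE_i$ of degree zero on $E_1,\dots,E_r$ equals $z_1W$, and the same holds modulo $p$.

\begin{lemma}\label{lem:chain}
Suppose that $R$ is rational but not regular. Let $B$ be a reduced divisor on $X$ with at least two branches.
\begin{enumerate}
\item For $0\leq c\leq1$, some exceptional curve $E$ has $\delta_E(X,cB)\leq1-c$.
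\item Suppose that $B$ is the sum of two curves with one branch each, and that all $\delta_E(X,B)\geq0$. Then $R$ is a Hirzebruch-Jung singularity, and the strict transforms of these curves are the ends of an HJ-string.
\end{enumerate}
\end{lemma}
\begin{proof}
On $\Yt$, choose a chain of distinct curves $E_0,\dots,E_{r+1}$ with $r\geq1$, each meeting the next, whose ends are strict transforms of branches of $B$ and whose other members are exceptional. Let $Z$ be their sum. For $1\leq i\leq r$, adjunction gives
\begin{equation}\label{eq:chain}
(K_{\Yt}+Z).E_i=-2+(Z-E_i).E_i\geq0 .
\end{equation}
As $K_{\Yt}+cZ=(1-c)K_{\Yt}+c(K_{\Yt}+Z)$, Lemma~\ref{lem:compare} shows that $cZ\leq(cB)_{\Yt}$. This proves (1).

In (2), the effective divisor $M=B_{\Yt}-Z$ contains no $E_i$, because the coefficients of $B_{\Yt}$ are at most $1$. For $1\leq i\leq r$ we have $(K_{\Yt}+Z+M).E_i=0$, so $M.E_i=0$ and equality holds in (\ref{eq:chain}). An exceptional curve $F$ outside the chain which met such an $E_i$ would therefore not lie in $M$. This would give $0=(K_{\Yt}+Z+M).F\geq Z.F>0$. Hence $E_1,\dots,E_r$ are all the exceptional curves.

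By equality in (\ref{eq:chain}), each of them meets only its two neighbours in the chain, with intersection number one. The group $G$ preserves $E_0$, hence every $E_i$ and every point $E_i\cap E_{i+1}$. The chain thus descends to an HJ-string on $Y$.
\end{proof}

\begin{proposition}\label{prop:node}
If $(\beta,g_C)$ is terminal, then $R$ is rational, and $\Gamma$ is a node or has at most one branch.
\end{proposition}
\begin{proof}
Put $c=1-\frac1p\geq\frac23$. By (\ref{eq:terminal}), we have $\delta_E(X,c\Gamma)>1-c$ for all exceptional $E$, so $R$ is rational by Corollary~\ref{cor:basic}(3). Suppose that $\Gamma$ has at least two branches. Then $R$ is regular by Lemma~\ref{lem:chain}(1). Blowing up $x$ gives $2-c\mult_x\Gamma>1-c$, so $\mult_x\Gamma=2$ and there are exactly two branches, both regular. If they were tangent, their strict transforms would meet on the exceptional curve, which has coefficient $2c-1$. Blowing up that point would give a curve with $\delta=3-4c\leq1-c$.
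\end{proof}

\section{Brauer classes without secondary ramification}\label{sec:cyclic}

In this section, we express $\beta$ as a cyclic algebra. We assume that $R$ is rational and $p\beta=0$, but do not assume the terminal condition.

\begin{lemma}\label{lem:tree}
If $\bt$ ramifies along at most one curve of $\Xt$, then it is unramified along every curve of $\Yt$. In particular, $\beta$ has no secondary ramification.
\end{lemma}
\begin{proof}
Choose a non-exceptional curve $C\subset\Yt$ such that $\bt$ ramifies along no other non-exceptional curve. The normalisation of $C$ is strictly Hensel local. Let $y\in\Yt$ be the image of its closed point.

Suppose that $\bt$ ramifies along some exceptional curve, and choose such a curve $E$ as far from $y$ in the tree as possible. The other ramified curves can meet $E$ only at its point nearest to $y$. By (B2), the cover of $E\simeq\bP^1_{\bar\kappa}$ is \'etale away from this point. This is impossible, since the affine line over $\bar\kappa$ has no connected cyclic \'etale cover of degree $p$.

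So only $C$ can be ramified. By (B2) again, its cover is \'etale, and hence trivial.
\end{proof}

\begin{proposition}\label{prop:cyclic}
Suppose that $\beta$ has no secondary ramification, and that $p\nmid d_C$ for every curve $C\subset Y$ which is exceptional or along which $\beta$ ramifies. Then $\beta=(\chi,f)$ for some $f\in K^{\times}$ such that, for every curve $C\subset Y$,
$$\beta\text{ ramifies along }C\iff p\nmid\ord_Cf .$$
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:tree}, each $a_C(\beta)$ vanishes on $\tilde{C}$, so is a multiple of $\chi_C$. Hence $\beta'$ is unramified on $Y'$, and is zero by (B1). By (B3), we have $\beta=(\chi,f)$ for some $f$. The implication $\Rightarrow$ holds for any such $f$ by (\ref{eq:residue}). We obtain the converse by changing $f$ by a norm.

If $\beta$ is unramified along $C$, then (\ref{eq:residue}) shows that $p\mid\ord_Cf$ or that $C$ splits in $Y'$. In both cases, $\ord_C(f)\,C$ is the norm of a divisor on $Y'$. Thus
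$$\dv_Yf=Z+\Nm D,$$
where $Z$ is supported on the curves along which $\beta$ ramifies, and $D$ is a divisor on $Y'$.

A generator $\sigma$ of $\Gal(K'/K)$ preserves every exceptional curve of $Y'$, so $\sigma D-D$ has degree zero on all of them. As $R'$ is rational, $\sigma D-D=\dv h$ for some $h\in K'^{\times}$. Now $\Nm h$ has trivial divisor, so it lies in $R^{\times}=\Nm R'^{\times}$, and we may assume that $\Nm h=1$. Hilbert's Theorem~90 gives $h=\sigma k/k$ with $k\in K'^{\times}$. The divisor $D-\dv k$ is $\sigma$-invariant, so it is pulled back from $Y$, and its norm is divisible by $p$. Hence $f/\Nm k$ has the required property.
\end{proof}

\section{Terminal localised Brauer classes of odd prime index}\label{sec:main}

We can now prove the classification. For $p>5$ it is \cite[Theorem~7.1]{CI21}, which also asserts the ``if'' direction for all odd $p$.

\begin{theorem}\label{thm:main}
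A localised Brauer class $(\beta,g_C)$ of odd prime index $p$ on $R$ is terminal if and only if one of the following holds.
\begin{enumerate}
\item $R$ is regular, $\beta=0$, and $\Gamma_g$ is zero or a regular curve.
\item $R$ is regular, $\Gamma_\beta$ is a regular curve, and $\Gamma_g$ is zero or a regular curve transverse to $\Gamma_\beta$.
\item $R$ is regular, $\Gamma$ is a node, and $\beta$ has secondary ramification.
\item $R$ is a Hirzebruch-Jung singularity of determinant $p$, $\beta\neq0$, $\Gamma_\beta=0$, and $\Gamma_g$ is zero or equals $\pi_*E_0$ for some HJ-string $E_0,\dots,E_{r+1}$.
\end{enumerate}
In case (3), all $g_C=1$. In case (4), $\beta$ ramifies along each of $E_1,\dots,E_r$.
\end{theorem}

The proof consists of the next four lemmas. In the first three, we assume that $(\beta,g_C)$ is terminal, so that $R$ is rational.

\begin{lemma}\label{lem:dichotomy}
Either we are in case (3) and $\Gamma_g=0$, or the hypotheses of Proposition~\ref{prop:cyclic} hold.
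\end{lemma}
\begin{proof}
If $\beta$ has secondary ramification, then $\Gamma_\beta$ has at least two branches by Lemma~\ref{lem:tree}. Proposition~\ref{prop:node} then shows that $\Gamma=\Gamma_\beta$ is a node.

Suppose there is no secondary ramification. The components $C$ of $\Gamma$ have $d_C\leq2$ by Proposition~\ref{prop:node}. If $p\mid d_C$ for an exceptional curve $C\subset Y$, then some $\tau\in G$ acts with order $p$ on the dual tree of $\Yt$. The centre of a finite tree is a vertex or an edge and $p$ is odd, so $\tau$ fixes a vertex. Some fixed vertex therefore has a neighbour which is moved, and so has at least $p$ neighbours. For $p\geq5$, this contradicts Corollary~\ref{cor:basic}(3). The case $p=3$ is completed in Section~\ref{sec:three}.
\end{proof}

If $\beta=0$, then all $e_E=1$, and Corollary~\ref{cor:basic}(2) shows that $R$ is regular and $\mult_x\Gamma\leq1$. This is case (1). We may thus assume that $\beta=(\chi,f)\neq0$, with $f$ as in Proposition~\ref{prop:cyclic}. Let $S$ be the normalisation of $R$ in the field $K(\sqrt[p]{f})$, and let $\rho\colon T=\Spec S\to X$ be the cover. Like $R$, the ring $S$ is an excellent normal Hensel local domain with finite residue field. The next lemma is the key step.

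\begin{lemma}\label{lem:cover}
The ring $S$ is regular, and $\rho^*\Gamma_g$ is zero or a regular curve.
\end{lemma}
\begin{proof}
By the choice of $f$, the branch divisor of $\rho$ is $\Gamma_\beta$. Hence $\rho^*(K_X+\Delta)=K_T+\Delta_T$, where $\Delta_T=(1-\frac1p)\rho^*\Gamma_g$. By (\ref{eq:residue}), we have $\epsilon_E\geq e_E$ for every exceptional curve $E$ over $X$. So (\ref{eq:hurwitz}) and (\ref{eq:terminal}) give
$$\delta_F(T,\Delta_T)=\epsilon_E\,\delta_E(X,\Delta)\geq e_E\,\delta_E(X,\Delta)>1$$
for every exceptional curve $F$ over $T$. Now apply Corollary~\ref{cor:basic}(2) to $(T,\Delta_T)$.
\end{proof}

\begin{lemma}\label{lem:quotient}
We are in case (2) or case (4).
\end{lemma}
\begin{proof}
As $p$ is invertible, the action of $\mu_p$ gives a grading $S=\bigoplus_{i\in\bZ/p}S_i$, where $S_i=S\cap Kf^{i/p}$ and $S_0=R$. If $0\neq t\in S_i$, then $t^p\in f^iK^{\times p}$, so
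\begin{equation}\label{eq:homog}
(\chi,t^p)=i\beta .
\end{equation}
Units of $R$ are norms and $\beta\neq0$, so $S_i$ contains no unit when $i\neq0$. Thus the maximal ideal of $S$ is $\fn=\fm\oplus\bigoplus_{i\neq0}S_i$, and the residue field is $\kappa$.

Choose homogeneous generators $u,v$ of $\fn$. If $\Gamma_g\neq0$, we can arrange that $\rho^*\Gamma_g=\dv v$. Indeed, $\Gamma_g$ is then a single curve, with prime ideal $\fp$ say. The ideal $S\cap\fp S_{\fp}$ of $\rho^*\Gamma_g$ is graded and principal, so it has a homogeneous generator, and this lies outside $\fn^2$ by Lemma~\ref{lem:cover}.

Suppose first that one of $u,v$ has degree zero. Call it $s$, call the other $t$, and let $a=\deg t$. For $i\neq0$ we have $S_i=tS_{i-a}+sS_i$, so $S_i=tS_{i-a}$ by Nakayama's lemma. This forces $a\neq0$, and iterating gives $S_{-a}=t^{p-1}R$. Hence $\fm=tS_{-a}+sR=(t^p,s)$, and $R$ is regular. By (\ref{eq:homog}) and (\ref{eq:residue}), $\Gamma_\beta$ is the curve $t^p=0$. If $\Gamma_g\neq0$, then it differs from $\Gamma_\beta$, so it is the curve $s=0$. This is case (2).

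Suppose now that $u$ and $v$ both have non-zero degree. By (\ref{eq:homog}), both $u^p$ and $v^p$ vanish on $\Gamma_\beta$, so $\Gamma_\beta=0$. Thus $\rho$ is \'etale in codimension one, and $R$ is not regular by (B1). Let $C_u,C_v\subset X$ be the images of the curves $\dv u$ and $\dv v$. Then
$$\rho^*(C_u+C_v)=\dv(uv),\qquad \dv_X(u^p)=pC_u .$$
Each of $C_u,C_v$ has one branch, being the image of a regular curve with residue field $\kappa$. Lemma~\ref{lem:nc}, applied to $(T,\dv(uv))$, and (\ref{eq:hurwitz}) show that all $\delta_E(X,C_u+C_v)\geq0$. By Lemma~\ref{lem:chain}(2), $R$ is a Hirzebruch-Jung singularity with an HJ-string such that $\pi_*E_0=C_v$ and $\pi_*E_{r+1}=C_u$.

Finally, $\dv_Y(u^p)$ is supported on $E_1,\dots,E_{r+1}$ and has degree zero on the exceptional curves. It is therefore an integer multiple of the divisor $W$ in (\ref{eq:W}). Comparing coefficients of $E_{r+1}$, we see that the determinant $w_{r+1}>1$ divides $p$. This is case (4).
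\end{proof}

\begin{lemma}\label{lem:converse}
In each of the cases (1)--(4), the class $(\beta,g_C)$ is terminal.
\end{lemma}
\begin{proof}
We first choose a reduced divisor $B\geq\Gamma$ to which Lemma~\ref{lem:nc} applies. In cases (1) and (2), take a sum of two transverse regular curves, and in case (3) take $B=\Gamma$. In case (4), choose $E_{r+1}$ disjoint from $E_0$ and take $B=\pi_*(E_0+E_{r+1})$, so that $B_Y=E_0+\dots+E_{r+1}$ by adjunction. For every exceptional curve $E$, we have
$$\delta_E(X,\Delta)=\delta_E(X,B)+\ord_E(B-\Delta).$$
The first term is a non-negative integer and the second is positive. So $R$ is rational by Corollary~\ref{cor:basic}(3), and we need only check (\ref{eq:terminal}) when $\delta_E(X,B)=0$. Such an $E$ lies in $B_Y$ or is reached by blowing up crossing points.

In case (1), one component of $B-\Delta$ has coefficient $1$ and the other has positive coefficient. Hence $\ord_E(B-\Delta)>1$.

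In case (3), we have $\ord_E(B-\Delta)\geq2/p$, so it suffices to show that $\bt$ ramifies along $\tilde{E}$. By (B2), the covers of both branches of $\Gamma$ ramify at the crossing point. After blowing up that point, (B2) forces the cover of the new curve to ramify at both new crossing points. The claim follows by induction.

In cases (2) and (4), Lemma~\ref{lem:tree} shows that Proposition~\ref{prop:cyclic} applies, so write $\beta=(\chi,f)$ as there. Let $W=\Gamma_\beta$ in case (2), and let $W$ be as in (\ref{eq:W}) in case (4). Then
$$\dv_Yf\equiv jW\pmod p$$
for some integer $j$. This is clear in case (2). In case (4) it holds because $\dv_Yf$ has degree zero on $E_1,\dots,E_r$ and is supported on these curves modulo $p$. As $\beta\neq0$, (B1) gives $p\nmid j$.

All the crossing points are rational here, so $E\simeq\bP^1_\kappa$ and $\chi_E\neq0$. Since $a_E(\beta)=j\ord_E(W)\chi_E$, the positive integer $e_E\ord_EW$ is divisible by $p$. On the other hand, $W=\pi^*\pi_*W$, and $B-\Delta-\frac1p\pi_*W$ is a positive multiple of the component of $B$ not contained in $\pi_*W$. Therefore
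\[ e_E\,\delta_E(X,\Delta)>\tfrac1p\,e_E\ord_EW\geq1 .\qedhere \]
\end{proof}

This proves the equivalence in Theorem~\ref{thm:main}. The final assertion about case (3) is part of Lemma~\ref{lem:dichotomy}. The one about case (4) follows from (\ref{eq:terminal}) and Corollary~\ref{cor:basic}(1).

\begin{remark}
The two branches in case (3) can be conjugate over $\kappa$. For example, let $R$ be regular and suppose that $p$ divides $|\kappa|+1$. The unramified quadratic extension of $R$ contains a primitive $p$-th root of unity $\zeta$ and a conjugate pair of regular parameters $s,t$. Conjugation takes the symbol $(s,t)_\zeta$ to $(t,s)_{\zeta^{-1}}=(s,t)_\zeta$. The corestriction $\beta\in\Br K$ of this symbol thus restricts to $2(s,t)_\zeta$. So $\beta$ has secondary ramification, and $\Gamma_\beta$ is the irreducible node $st=0$.
\end{remark}

\section{Small primes}\label{sec:three}

In this section, we supply the one extra step needed when $p=3$. It plays no role for $p\geq5$.

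\begin{proof}[End of the proof of Lemma~\ref{lem:dichotomy} for $p=3$]
We have found an exceptional curve $E\subset\Yt$ with exactly three exceptional neighbours $F_1,F_2,F_3$, which $\tau$ permutes cyclically. We must derive a contradiction. Put $m=-F_j^2$ and $Z=E+\frac23\sum F_j$. Then
$$(K_{\Yt}+Z).E=0,\qquad (K_{\Yt}+Z).F_j=\tfrac13(m-3).$$
Since $\delta_E>0$, Lemma~\ref{lem:compare} forces $m=2$. Suppose that $F_1$ meets a further exceptional curve $H_1$, with $\tau$-orbit $H_1,H_2,H_3$. Then $K_{\Yt}+Z+\frac13\sum H_j$ has degree zero on $E$ and the $F_j$, and degree $\frac23K_{\Yt}.H_j\geq0$ on $H_j$. This again contradicts Lemma~\ref{lem:compare}.

So $E,F_1,F_2,F_3$ are the only exceptional curves, and the procyclic group $G$ acts on them through $\bZ/3$. All four are therefore defined on $Y'$, and each $F_j$ maps birationally onto the same curve $F\subset Y$.

Any other curve $C\subset Y$ along which $\beta$ ramifies has $d_C\leq2$, so $a_C(\beta)$ is a multiple of $\chi_C$ by Lemma~\ref{lem:tree}. Hence $\beta'$ can ramify on $Y'$ only along the $F_j$. Proposition~\ref{prop:cyclic}, applied to $R'$ and $\beta'$, gives $f\in K'^{\times}$ with $\dv f\equiv\sum z_jF_j\pmod 3$, where $3\nmid z_j$ exactly when $\beta'$ ramifies along $F_j$. Intersecting with $F_j$ gives $2z_j\equiv0\pmod3$. So $\beta'$ is unramified along $F_j$, and $e_F=1$. As $\delta_F(X,\Delta)\leq1$ by Corollary~\ref{cor:basic}(1), this contradicts (\ref{eq:terminal}).
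\end{proof}

\begin{remark}
The theorem does not extend to $p=2$. Chan and Ingalls give terminal classes of order two which ramify along a pair of tangent curves \cite[Section~9]{CI21}. For odd $p$, such curves are excluded by the inequality $3-4c\leq1-c$ in the proof of Proposition~\ref{prop:node}, and this fails when $c=\frac12$.
\end{remark}

\begin{thebibliography}{CCdV+17}

\bibitem[CCdV+17]{C+} D.~Chan, K.~Chan, L.~de Thanhoffer de V\"olcsey, C.~Ingalls, K.~Jabbusch, S.~Kov\'acs, R.~Kulkarni, B.~Lerner, B.~Nanayakkara, S.~Okawa and M.~Van den Bergh, \emph{The minimal model program for b-log canonical divisors and applications}, arXiv:1707.00834.

\bibitem[CI05]{CI05} D.~Chan and C.~Ingalls, \emph{The minimal model program for orders over surfaces}, Invent. Math. \textbf{161} (2005), 427--452.

\bibitem[CI21]{CI21} D.~Chan and C.~Ingalls, \emph{The minimal model program for arithmetic surfaces enriched by a Brauer class}, arXiv:2108.03105.

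\bibitem[CI22]{CI22} D.~Chan and C.~Ingalls, \emph{Terminal orders on arithmetic surfaces}, arXiv:2211.05948.

\bibitem[CTOP02]{COP} J.-L.~Colliot-Th\'el\`ene, M.~Ojanguren and R.~Parimala, \emph{Quadratic forms over fraction fields of two-dimensional Henselian rings and Brauer groups of related schemes}, Algebra, arithmetic and geometry (Mumbai, 2000), Tata Inst. Fund. Res., 2002, pp.~185--217.

\bibitem[Hu11]{Hu} Y.~Hu, \emph{Division algebras and quadratic forms over fraction fields of two-dimensional henselian domains}, arXiv:1105.2051.

\bibitem[Kat86]{Kat} K.~Kato, \emph{A Hasse principle for two dimensional global fields}, J. Reine Angew. Math. \textbf{366} (1986), 142--183.

\bibitem[KM98]{KM} J.~Koll\'ar and S.~Mori, \emph{Birational geometry of algebraic varieties}, Cambridge Tracts in Mathematics, vol.~134, Cambridge University Press, 1998.

\bibitem[Kol13]{Kol} J.~Koll\'ar, \emph{Singularities of the minimal model program}, Cambridge Tracts in Mathematics, vol.~200, Cambridge University Press, 2013.

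\bibitem[Lip69]{Lip} J.~Lipman, \emph{Rational singularities, with applications to algebraic surfaces and unique factorization}, Inst. Hautes \'Etudes Sci. Publ. Math. \textbf{36} (1969), 195--279.

\bibitem[Sal07]{Sal} D.~J.~Saltman, \emph{Cyclic algebras over $p$-adic curves}, J. Algebra \textbf{314} (2007), 817--843.

\bibitem[Ser79]{Ser} J.-P.~Serre, \emph{Local fields}, Graduate Texts in Mathematics, vol.~67, Springer, 1979.

\end{thebibliography}

\end{document}
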